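\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\cg}{\widetilde g}
\newcommand{\cf}{\widetilde f}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\bO}{\mathbf O}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bh}{\mathbf h}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\N}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
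\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Exact Weighted Ambient Metrics of Optimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every smooth metric measure space of dimension $d\geq3$ with dimensional parameter $0<m<\infty$ has a weighted ambient metric and a weighted Poincar\'e metric which solve their equations exactly. We also determine the optimal regularity of these metrics.
\end{abstract}

\maketitle

\section{Introduction}

The ambient space of Fefferman and Graham~\cite{FG} realizes a conformal manifold as the set of generators of a null cone in a Lorentzian manifold whose Ricci tensor vanishes to high order along the cone. This suffices for the construction of local invariants, but it does not produce a solution of the Einstein equations. For real-analytic data, one obtains a solution by summing the expansion~\cite{FG,Kichenassamy}. For smooth data, the two sides of the cone pose different problems. Outside the cone the equations are hyperbolic; they were solved by Rodnianski and Shlapentokh-Rothman~\cite{RSR} and by Hintz~\cite{Hintz}. Inside the cone they are elliptic; for closed manifolds they were solved by Gursky and Sz\'ekelyhidi~\cite{GS}.

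A \emph{smooth metric measure space} $(M^d,g,f,m,\mu)$ consists of a Riemannian manifold, a positive smooth function $f$ and two parameters $m$ and $\mu$. It plays the role of the warped product $M\times_fF^m(\mu)$ with a fiber of constant curvature $\mu$, but $m$ need not be an integer. Its conformal class $[g,f]$ consists of the structures $(e^{2v}g,e^vf)$, $v\in C^\infty(M)$. The Ricci tensor is replaced by
\[
\Ric_\phi^m:=\Ric-\frac mf\nabla^2f,\qquad F_\phi^m:=f\Delta f+(m-1)\bigl(|\nabla f|^2-\mu\bigr).
\]
Throughout, $N:=d+m$.

Case and Khaitan~\cite[Theorem~1.1]{CK} attached to every such conformal class with $d\geq3$ and $m<\infty$ a weighted ambient space
\begin{equation}\label{normal}
\cg=2\rho\,dt^2+2t\,d\rho\,dt+t^2g_\rho,\qquad \cf=tf_\rho,
\end{equation}
which solves
\begin{equation}\label{exact}
\widetilde{\Ric_\phi^m}=0,\qquad \widetilde{F_\phi^m}=0
\end{equation}
formally along $\rho=0$. If $N\notin2\N$, then the error is $O(\rho^\infty)$. If $N\in2\N$, then it is $O(\rho^{N/2-1})$, and its leading part is the weighted obstruction tensor $\mathcal O$. Khaitan~\cite{Khaitan} later treated the case $m=\infty$, in which the equations reduce to the Ricci flow.

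We show that the error can be removed altogether. Roughly speaking, an \emph{exact weighted ambient space} is a $C^1$ structure~\eqref{normal}, defined on a two-sided neighborhood of the whole cone $\{\rho=0\}$, which is smooth off the cone and satisfies equation~\eqref{exact}. See Section~\ref{sec:ambient} for the precise definition.

\begin{Theorem}\label{main}
Let $(M^d,[g,f],m,\mu)$, $d\geq3$ and $0<m<\infty$, be any conformal class of smooth metric measure spaces. Then
\begin{enumerate}[label=$(\roman*)$]
\item it has an exact weighted ambient space;
\item every exact weighted ambient space is of H\"older class $C^{N/2}$ if $N\notin2\N$, and of class $C^s$ for all $s<N/2$ if $N\in2\N$; and
\item two exact weighted ambient spaces relative to the same representative differ by $O(|\rho|^{N/2})$.
\end{enumerate}
\end{Theorem}

We assume neither compactness, completeness, analyticity, nor the vanishing of $\mathcal O$. Below order $N/2$, the Taylor expansion of an exact weighted ambient space is the one found by Case and Khaitan.

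The regularity in Theorem~\ref{main} is optimal. In fact, we can identify the classes for which it can be exceeded. Note that the metric $f^{-2}g$ depends only on $[g,f]$.

\begin{Theorem}\label{sharp}
Under the hypotheses of Theorem~\ref{main}, the following are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item there is an exact weighted ambient space of class $C^s$, where $s>N/2$ if $N\notin2\N$ and $s=N/2$ if $N\in2\N$;
\item there is a real-analytic exact weighted ambient space;
\item either $N\notin2\N$ and $f^{-2}g$ is real analytic in harmonic coordinates, or $N\in2\N$ and $\mathcal O=0$.
\end{enumerate}
If $N\notin2\N$, then there is at most one germ of a space as in $(i)$ relative to $(f^{-2}g,1)$.
\end{Theorem}

For example, if $M$ is connected and $f^{-2}g$ is flat on an open set but not everywhere, then these conditions fail for all $m$ and $\mu$. When $N\in2\N$, Theorem~\ref{sharp} shows that the $O(\rho^\infty)$ in the characterization of $\mathcal O=0$ in \cite[Theorem~1.1(ii)]{CK} can be replaced by zero.

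The interior of the cone yields an exact weighted Poincar\'e space.

\begin{Theorem}\label{poincare}
Under the hypotheses of Theorem~\ref{main}, there is a structure $g_+=r^{-2}(dr^2+g_r)$, $f_+=r^{-1}f_r$ on a collar of $M$, with conformal infinity $[g,f]$, such that
\[
\Ric_\phi^m(g_+)=-Ng_+,\qquad F_\phi^m(g_+)=Nf_+^2.
\]
One can take $(g_r,f_r)$ to be smooth and even in $r$ if and only if the conditions of Theorem~\ref{sharp} hold.
\end{Theorem}

The main difficulty is the elliptic side. Like Gursky and Sz\'ekelyhidi, we solve a gauge-fixed equation on a thin collar. Their linearized problem degenerates as the collar shrinks, and they remove its cokernel by choosing a representative without Killing fields. Thus their theorem does not give warped product solutions even when $m\in\N$. We use a different condition on the inner boundary. When $M$ is closed, that boundary is an umbilic level set of $f_+$. In a suitable gauge the linearized problem is then triangular, and it is uniformly invertible because $m>0$. This allows us to vary the width of the collar and so to treat all noncompact manifolds. Our argument does not cover $m=0$, $m=\infty$, or indefinite signature.

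Several ingredients have precedents. Fixing an umbilic boundary by means of a scalar field is reminiscent of the Goldberger--Wise mechanism~\cite{GW}. Umbilic boundary conditions for the gauge-fixed Einstein equation appear in~\cite{FLW}, and our gauge is a variant of that of Tsamis and Woodard~\cite{TW}. On the hyperbolic side we follow Hintz~\cite{Hintz}. The necessity of analyticity in Theorem~\ref{sharp} is a nonlinear counterpart of a theorem of Galkowski and Zworski~\cite{GZ}, although the proof is different. For $m=0$, the analyticity of the conformal class can instead be deduced from the ellipticity of the obstruction tensor (cf.\ \cite{Helliwell,LL}). No such local equation is available when $m\notin\N_0$.

This article is organized as follows. Section~\ref{sec:smms} collects identities for smooth metric measure spaces and solves a divergence equation. Section~\ref{sec:ambient} defines exact weighted ambient spaces. Section~\ref{sec:formal} determines their expansions and proves parts $(ii)$ and $(iii)$ of Theorem~\ref{main}. Section~\ref{sec:poincare} proves the existence statements of Theorems~\ref{main} and~\ref{poincare}. Section~\ref{sec:sharp} proves Theorem~\ref{sharp} and completes the proof of Theorem~\ref{poincare}.

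\section{Smooth metric measure spaces}\label{sec:smms}

A \emph{pair} $\bS=(S,s)$ on a smooth metric measure space consists of a symmetric two-tensor, which we also regard as an endomorphism, and a function. It models the tensor $S+sf^2g_F$ on $M\times_fF^m(\mu)$. Pairs are multiplied componentwise. For a one-form $\omega$, set
\begin{gather*}
\bI:=(g,1),\qquad \bR:=\bigl(\Ric_\phi^m,-f^{-2}F_\phi^m\bigr),\qquad \delta^*\omega:=\bigl(\operatorname{sym}\nabla\omega,\langle\omega,d\log f\rangle\bigr),\\
\Tr\bS:=\tr S+ms,\qquad \Div\bS:=\dv S+m(S-s)\,d\log f .
\end{gather*}
For integers $m\geq2$ these are the usual objects on the warped product. Hence every Riemannian identity whose terms are polynomial in $m$ holds for all real $m$. We use the following instances of this principle.

The Bianchi identity reads $\Div\bR=\frac12d\Tr\bR$. If a hypersurface has unit normal $\nu$ and $\bA:=(\nabla\nu,\nu\log f)$, then the Codazzi equation on the hypersurface reads
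\begin{equation}\label{codazzi}
\Ric_\phi^m(\nu,\cdot)=\Div\bA-d\Tr\bA .
\end{equation}
If $(g_+,f_+)=(z^{-2}\bar g,z^{-1}\bar f)$ on a $(d+1)$-manifold, then, with pairs regarded as endomorphisms,
\begin{gather}
\bR_++N\bI=z^2\bR+(N-1)z\,\delta^*dz+\bigl(z\Tr\delta^*dz+N-N|dz|^2\bigr)\bI,\label{conf1}\\
\bigl(\Div_+-\tfrac12d\Tr\bigr)(z^2\bS)=z^2\bigl(\Div\bS-\tfrac12d\Tr\bS\bigr)-(N-1)z\,S(dz).\label{conf2}
\end{gather}
The right-hand sides are computed using $(\bar g,\bar f)$.

We also need a right inverse for the divergence on trace-free tensors. Let $\mathcal DX$ denote the trace-free part of $\operatorname{sym}\nabla X$.

\begin{Lemma}\label{divergence}
Let $(M^d,g)$, $d\geq3$, be connected and noncompact, and let $b$ be a positive continuous function. For every sufficiently large smooth function $w$ there is a linear map $\beta\mapsto X$, defined on continuous one-forms with $\sup|\beta|/b<\infty$, such that
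\[
\dv(w^2\mathcal DX)=\beta,\qquad \|X\|_{C^1(K)}\leq C_K\sup|\beta|/b\quad\text{for all compact }K .
\]
\end{Lemma}

\begin{proof}
Let $\Omega$ be a smooth precompact ball and let $\Omega'\subset\Omega$ be open and nonempty. Since $d\geq3$, the trace-free Korn inequality $\|Y\|_{H^1(\Omega)}\leq C(\|\mathcal DY\|_{L^2(\Omega)}+\|Y\|_{L^2(\Omega)})$ holds~\cite{Dain}. A conformal Killing field which vanishes on $\Omega'$ vanishes on $\Omega$. Rellich's theorem therefore gives
\[
\|Y\|_{L^2(\Omega)}\leq C\bigl(\|\mathcal DY\|_{L^2(\Omega)}+\|Y\|_{L^2(\Omega')}\bigr).
\]
Cover $M$ by a locally finite family of balls, and join each of them to infinity by a chain of overlapping balls. Using an exhaustion by compact sets whose complements have no precompact component, we can arrange that the links $\Omega_k$ of all the chains form a locally finite family. Iterating the last inequality along the chains yields constants $c_k$ such that, for compactly supported $Y$,
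\[
\int b|Y|\leq\sum_{k\geq1}c_k\|\mathcal DY\|_{L^2(\Omega_k)}\leq\|w\mathcal DY\|_{L^2},
\]
provided that $w\geq2^kc_k$ on $\Omega_k$. By the Riesz theorem, the completion in the norm $\|w\mathcal DY\|_{L^2}$ contains a unique $X$ with $\int w^2\langle\mathcal DX,\mathcal DY\rangle=-\int\beta(Y)$ for all $Y$. It satisfies $\int b|X|\leq\sup|\beta|/b$. The equation for $X$ is elliptic, so interior $W^{2,p}$ estimates give the $C^1$ bound.
\end{proof}

\section{Exact weighted ambient spaces}\label{sec:ambient}

From now on $d\geq3$ and $0<m<\infty$, so that $N>3$. We may assume that $M$ is connected. We write
\[
\gamma:=N/2-1,\qquad \theta:=\rho\partial_\rho,\qquad u:=(g_\rho,f_\rho),
\]
and primes denote derivatives in $\rho$. The notation $v=O(|\rho|^\ell)$ means that every derivative $\theta^j\partial_x^\beta v$ is bounded by a multiple of $|\rho|^\ell$, locally in $x\in M$. The notation $O(r^\ell)$ is analogous.

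\begin{Definition}
An \emph{exact weighted ambient space} for $[g,f]$, relative to the representative $(g,f)$, is a structure~\eqref{normal}, with $u$ defined near $M\times\{0\}$ in $M\times\mathbb R$, such that
\begin{enumerate}[label=$(\roman*)$]
\item $u|_{\rho=0}=(g,f)$;
\item $u$ is smooth for $\rho\neq0$, and $u$ and all its $x$-derivatives are $C^1$; and
\item equation~\eqref{exact} holds for $\rho\neq0$.
\end{enumerate}
\end{Definition}

Since $u$ is $C^1$, equation~\eqref{exact} then holds across the cone in the sense of distributions. By Theorem~\ref{main}$(ii)$, it holds classically if $N>4$.

Set $\bK:=(\frac12g_\rho^{-1}g_\rho',f_\rho'/f_\rho)$ and $H:=\Tr\bK$. Using $(g_\rho,f_\rho)$ to form $\bR$ and $\Div$, define
\begin{equation}\label{EVD}
\begin{gathered}
\bE:=2(\theta-\gamma+\rho H)\bK-H\bI+\bR,\\
V:=\Div\bK-dH,\qquad D:=\theta H+\rho\Tr\bK^2 .
\end{gathered}
\end{equation}
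By \cite[equation~(3.17)]{FG} and the principle of Section~\ref{sec:smms}, the pair $\bE$ consists of the $M$-components of $\widetilde{\Ric_\phi^m}$ and of $-f_\rho^{-2}\widetilde{F_\phi^m}$. The $(\rho,x)$ and $(\rho,\rho)$ components of $\widetilde{\Ric_\phi^m}$ are $V$ and $-D/\rho$, and the other components vanish. Thus equation~\eqref{exact} is equivalent to $\bE=0$, $V=0$ and $D=0$. The ambient Bianchi identity becomes
\begin{align}
2(\gamma-\theta-\rho H)V&=\tfrac12d\Tr\bE+dD-\Div\bE,\label{B1}\\
(\theta+1-N+2\rho H)D&=\tfrac12\theta\Tr\bE+\rho\Tr(\bK\bE)-\rho\Tr\delta^*V.\label{B2}
\end{align}

On the side $\mp\rho>0$, set $r:=\sqrt{2|\rho|}$ and $s:=rt$. Then $\cg=\mp ds^2+s^2g_\pm$ and $\cf=sf_\pm$, where
\begin{equation}\label{pm}
g_\pm=r^{-2}\bigl(\pm dr^2+g_{\mp r^2/2}\bigr),\qquad f_\pm=r^{-1}f_{\mp r^2/2}.
\end{equation}
By the formula for the Ricci tensor of a cone, equation~\eqref{exact} is equivalent there to
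\begin{equation}\label{einstein}
\bR(g_\pm,f_\pm)\pm N\bI=0 .
\end{equation}

\section{Formal theory}\label{sec:formal}

We need formal solutions with fractional powers and logarithms; see \cite[Chapter~3]{FG} for the case $m=0$. Fix one side of the cone. Put $\varsigma:=|\rho|^\gamma$ if $\gamma\notin\N$, and $\varsigma:=\rho^\gamma\log|\rho|$ if $\gamma\in\N$. A \emph{formal solution} is a series
\[
u\sim(g,f)+\rho\sum_{j,k\geq0}u_{jk}(x)\rho^j\varsigma^k
\]
for which $\bE$, $V$ and $D$ vanish formally. We assign to $\rho^j\varsigma^k$ the weight $j+k\gamma$. On terms of weight $\ell$, the operator $\theta-\ell$ is nilpotent.

\subsection{Solving $\bE,V,D=O(|\rho|^\infty)$}

Let $\bk_\ell$ denote the part of weight $\ell$ of $(\frac12g^{-1}g_\rho',f_\rho'/f)$.

\begin{Proposition}\label{formal}
There are a trace-free pair $\bO$ and a one-form $c$, both local invariants of $(g,f)$ which vanish if $\gamma\notin\N$, with the following property. Formal solutions are in bijection with the trace-free pairs $\bn$ such that $\Div\bn=c$. The terms $\bk_\ell$, $\ell<\gamma$, and $\Tr\bk_\gamma$ do not depend on $\bn$, and the trace-free part of $\bk_\gamma$ is
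\begin{equation}\label{critical}
|\rho|^\gamma\bn\quad\text{if }\gamma\notin\N,\qquad \rho^\gamma\bigl(\bn-\tfrac12\bO\log|\rho|\bigr)\quad\text{if }\gamma\in\N .
\end{equation}
The formal solution is a power series in $\rho$ if and only if $\bn=0$ in the first case, and $\bO=0$ in the second.
\end{Proposition}

\begin{proof}
The parts of weight $\ell$ of equation~\eqref{EVD} are
\begin{gather*}
\bE_\ell=2(\theta-\gamma)\bk_\ell-(\Tr\bk_\ell)\bI+\cdots,\\
V_\ell=\Div\bk_\ell-d\Tr\bk_\ell+\cdots,\qquad D_\ell=\theta\Tr\bk_\ell+\cdots,
\end{gather*}
where the dots depend only on $(g,f)$ and on the $\bk_{\ell'}$ with $\ell'\leq\ell-1$. Suppose that $\bE$, $V$ and $D$ have no terms of weight less than $\ell$.

If $\ell=0$, then $D_0=0$, and $\Tr\bE_0=(2-2N)\Tr\bk_0+\Tr\bR$ vanishes for a unique $\Tr\bk_0$. If $\ell>0$, then $D_\ell=0$ determines $\Tr\bk_\ell$. Equation~\eqref{B2} then gives $\theta\Tr\bE_\ell=0$, and so $\Tr\bE_\ell=0$.

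If $\ell\neq\gamma$, then $\bE_\ell=0$ determines the trace-free part of $\bk_\ell$. Equation~\eqref{B1} then gives $(\gamma-\theta)V_\ell=0$, and so $V_\ell=0$.

Let $\ell=\gamma$. All earlier terms are integer powers of $\rho$. If $\gamma\notin\N$, then the dots vanish, and the equations say that $\bk_\gamma=|\rho|^\gamma\bn$ with $\Tr\bn=0$ and $\Div\bn=0$. If $\gamma\in\N$, write $\rho^\gamma\bO$ for the trace-free part of the dots in $\bE_\gamma$. Then $\bE_\gamma=0$ is equivalent to equation~\eqref{critical}. By equation~\eqref{B1}, $V_\gamma$ contains no logarithm, so $V_\gamma=\rho^\gamma(\Div\bn-c)$ for a local invariant $c$. The last assertion follows by induction on the weight.
\end{proof}

We call $\bn$ the \emph{Neumann datum} of the formal solution. If $\gamma\in\N$, then the first component of $\bO$ is, by construction, a nonzero multiple of the tensor $\mathcal O$ of~\cite{CK}. Since $\Tr\bO=0$ and $m\neq0$, the conditions $\bO=0$ and $\mathcal O=0$ are equivalent.

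\subsection{Solving $\Div\bn=c$}

\begin{Lemma}\label{datum}
If $f=1$, then a Neumann datum exists on all of $M$. If $g$ is real analytic, then it can be taken to be real analytic.
\end{Lemma}

\begin{proof}
We may assume that $\gamma\in\N$. Writing $\bn=(S,-m^{-1}\tr S)$, we must solve $\dv S=c$.

If $M$ is noncompact, we apply Lemma~\ref{divergence}. In the analytic case we take $w$ to be analytic, which is possible by the Grauert--Whitney approximation theorem~\cite{Grauert}, and use elliptic regularity.

If $M$ is closed, we solve the self-adjoint elliptic equation $\dv(\operatorname{sym}\nabla X)=c$. This requires $\int c(Y)=0$ for each Killing field $Y$. Consider the polynomial family $u$ determined by $\bk_\ell$, $\ell<\gamma$, and the pure trace part of $\bk_\gamma$. It has $V=-\rho^\gamma c+O(|\rho|^{\gamma+1})$. Its coefficients are local invariants, so it is preserved by $Y$. Integration by parts gives $\int V(Y)f_\rho^m\,\mathrm{dvol}_{g_\rho}=0$ for small $\rho$. The coefficient of $\rho^\gamma$ is the required identity.
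\end{proof}

\subsection{The expansion of an exact solution}

\begin{Proposition}\label{expansion}
On each side of the cone, an exact weighted ambient space differs by $O(|\rho|^\infty)$ from a Borel sum of a formal solution.
\end{Proposition}

\begin{proof}
All $x$-derivatives of $\bK$ are locally bounded. Applying $\theta$ repeatedly to $\bE=0$ gives $\bK=O(1)$.

Let $u^0=(g,f)+O(|\rho|)$ be a second family, with $\bE^0,D^0=O(|\rho|^{\ell'})$. Suppose that $\bZ:=\bK-\bK^0=O(|\rho|^\ell)$, where $\ell\geq0$ and $\ell'\leq\ell+1$. Then $u-u^0=O(|\rho|^{\ell+1})$, and equation~\eqref{EVD} gives
\[
2(\theta-\gamma)\bZ-(\Tr\bZ)\bI=O(|\rho|^{\ell'}),\qquad \theta\Tr\bZ=O(|\rho|^{\ell'}).
\]
The trace of the first expression is $2(\theta+1-N)\Tr\bZ$. Hence $\Tr\bZ$ and $(\theta-\gamma)\bZ$ are both $O(|\rho|^{\ell'})$. Integration gives $\bZ=O(|\rho|^{\ell'})$ if $\ell'<\gamma$. If $\ell'>\gamma$, it gives $\bZ=|\rho|^\gamma\bZ_0+O(|\rho|^{\ell'})$ for a smooth trace-free pair $\bZ_0$, which vanishes if $\ell>\gamma$.

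First let $u^0$ be the finite sum constructed in Proposition~\ref{formal} through weight $\gamma$, with $\bn=0$. Iterating from $\ell=0$ shows that $u$ has the asserted expansion through weight $\gamma$ for some trace-free $\bn$. Since $V=0$, we have $\Div\bn=c$. Now let $u^0$ be a Borel sum of the formal solution with datum $\bn$. Then we may start with $\ell>\gamma$, and iteration gives $\bZ=O(|\rho|^\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(ii)$ and $(iii)$]
By Propositions~\ref{formal} and~\ref{expansion}, there is a polynomial in $\rho$, the same on both sides and determined by $(g,f)$, which differs from $u$ by $O(|\rho|^{N/2})$ when $N\notin2\N$. When $N\in2\N$, the same holds after adding a multiple of $\rho^{N/2}\log|\rho|$ determined by $\bO$. Both assertions follow.
\end{proof}

\section{Weighted Poincar\'e spaces}\label{sec:poincare}

In this section, $u^0$ is a Borel sum of a formal solution and $(g^0_\pm,f^0_\pm)$ is the corresponding structure~\eqref{pm}. It satisfies equation~\eqref{einstein} modulo $O(r^\infty)$. We correct it to a solution. The next lemma allows us to do so in any gauge.

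\begin{Lemma}\label{normalform}
Suppose that $r^2(g_\pm-g_\pm^0)$ and $r(f_\pm-f^0_\pm)$ are $O(r^\delta)$, where $2<\delta\leq\infty$. Then a diffeomorphism of collars which fixes $M$ puts $(g_\pm,f_\pm)$ in the form~\eqref{pm}, with $u-u^0=O(r^\delta)$.
\end{Lemma}

\begin{proof}
Let $\bar g:=r^2g_\pm$. The function $\hat r=re^v$ satisfies $|d\log\hat r|^2_{g_\pm}=\pm1$ if and only if
\[
2\langle dr,dv\rangle_{\bar g}+r|dv|^2_{\bar g}=r^{-1}\bigl(\pm1-|dr|^2_{\bar g}\bigr).
\]
Solve this as $\partial_rv=\mathcal F(r,x,p)$, where $p=\partial_xv$. Here $\mathcal F=O(r)$ is smooth in $p$, and $\mathcal F=O(r^{\delta-1})$ at $p=0$. The characteristic equations
\[
\dot x=-\mathcal F_p,\qquad \dot p=\mathcal F_x,\qquad \dot v=\mathcal F-p\cdot\mathcal F_p
\]
are continuous in $r\geq0$ and smooth in the other variables. Their solutions with $p=0$ and $v=0$ at $r=0$ depend smoothly on the initial point. Gronwall's inequality, applied to these equations and their derivatives, gives $v=O(r^\delta)$. Transporting $x$ along the gradient lines of $\hat r$ similarly gives $\hat x=x+O(r^{\delta+1})$. The coordinates $(\hat x,\hat r)$ have the required properties. They are unique, so the local constructions patch.
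\end{proof}

\subsection{The exterior of the cone}

We use the following result of Hintz~\cite[Propositions~3.1 and~3.2]{Hintz}. Let
\[
P(v)=\Box_{G(v)}v+P_1(v,r\partial v)
\]
be a quasilinear system in the frame $r\partial_r,r\partial_x$. Assume that its coefficients are smooth in $(v,r\partial v)$, and smooth in $(r,x)$ modulo $O(r^\eta)$ for some $\eta>0$. Assume also that $G(0)=r^{-2}(-dr^2+g+O(r^\eta))$ and $P(0)=O(r^\infty)$. Then on each sufficiently small coordinate region $\{0\leq r\leq r_1,\ |x|\leq R-Cr\}$ with spacelike sides there is a unique solution $v=O(r^\infty)$ of $P(v)=0$.

\begin{Proposition}\label{exterior}
On the side $\rho>0$ there is a solution of equation~\eqref{exact} with $u-u^0=O(\rho^\infty)$.
\end{Proposition}

\begin{proof}
Let $\nabla^0$ be the connection of $g_-^0$, and set
\[
\omega_c:=g_-^{ab}\bigl(\nabla^0_a(g_-)_{bc}-\tfrac12\nabla^0_c(g_-)_{ab}\bigr)-m\,\partial_c\log(f_-/f_-^0).
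\]
The second-order parts of the two components of $\bR-N\bI-\delta^*\omega$ are $-\frac12g_-^{ab}\partial_a\partial_bg_-$ and $-g_-^{ab}\partial_a\partial_b\log f_-$. Thus $\bR-N\bI=\delta^*\omega$ is a system of the above type for $v=(r^2(g_--g_-^0),\log(f_-/f_-^0))$. By uniqueness, its local solutions patch on a collar of $M$. The Bianchi identity gives $(\Div-\frac12d\Tr)\delta^*\omega=0$, which is a linear homogeneous system of the same type. Since $\omega=O(r^\infty)$, it vanishes on a collar. Now apply Lemma~\ref{normalform}.
\end{proof}

\subsection{The boundary value problem in the interior}

For the rest of this section we use the representative $(g,1)$. Fix $2<\delta<N-1$ and $0<\alpha<1$.

We first choose the collar. Take locally finite covers of $M$ by precompact coordinate balls $U_j'\Subset U_j$. Given constants $C_j\geq1$, a partition of unity provides a smooth function $\upsilon>0$ with $\|\upsilon\|_{C^8(U_j)}\leq1/C_j$ for all $j$. If $M$ is closed, we take $\upsilon$ to be constant. Below, $C_j$ denotes constants which may depend on $j$ but not on $\upsilon$, while $C$ depends on neither. Only finitely many $C_j$ arise for each $j$, and we choose $\upsilon$ after all of them. Set
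\[
\lambda:=\upsilon^{-20},\qquad \ep:=\lambda^{-9/10},\qquad g_\lambda:=\lambda^2g .
\]
Thus $C_j\leq\lambda^{1/20}$ on $U_j$, and $\sup\ep$ is as small as we wish.

About $x_0\in U_j'$, make an affine change of coordinates so that $g_\lambda(x_0)$ is the identity matrix. We call these coordinates \emph{adapted}. In the adapted ball of radius two, the derivatives of order $1\leq k\leq8$ of $\log\lambda$ and of $g_\lambda$ are bounded by $C(C_j\lambda^{-1}\upsilon^{-1})^k\leq C\ep^k$. In particular, $g_\lambda$ is complete and uniformly close to Euclidean on these balls.

We use $z:=\lambda/f_+^0=\lambda r(1+O(r^2))$ as the defining function, and work on the collar $0<z\leq1$. Put $\vartheta:=z\partial_z$, and let the index $0$ refer to $\partial_z$. The space $C^{k,\alpha}$ consists of tensors whose components in $dz$ and the adapted $dx^i$ have uniformly bounded H\"older norms on unit balls of $z^{-2}(dz^2+g_\lambda)$. A quantity has \emph{size} $e$ if these local norms are at most $Ce$. We use the same terms on the boundary $z=1$.

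The compactification $(\bar g_0,\bar f_0):=(z^2g_+^0,zf_+^0)$ is
\begin{equation}\label{background}
\bar g_0=(dz-z\,d\log\lambda)^2+g_\lambda+(\text{terms of size }\ep^2),\qquad \bar f_0=\lambda .
\end{equation}
Our unknown is a pair $\bh=(h,\varphi)$, which determines
\[
\bar g:=\bar g_0+h,\qquad \bar f:=\lambda\sqrt{1+\varphi},\qquad (g_+,f_+):=(z^{-2}\bar g,z^{-1}\bar f).
\]
Let $\mathcal E:=\bR_++N\bI$. At $\bh=0$, it has size $z^\delta\lambda^{-N-2}$. Define
\begin{gather*}
\omega:=\Div\bh-\tfrac12d\Tr\bh-\frac{N-1}z\,h(\partial_z,\cdot)-\frac{h_{00}}z\,dz,\\
\mathcal Q(\bh):=2\bigl(\mathcal E-z^2\delta^*\omega+z\omega_0\bI\bigr).
\end{gather*}
The first line is computed using $(\bar g_0,\bar f_0)$. The second is computed using $(\bar g,\bar f)$, and its index is lowered with $\bar g$.

On the boundary $z=1$, let $\nu$ be the $g_+$-unit normal pointing toward $z=0$, and let $\bA$ be as in equation~\eqref{codazzi}. Set
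\[
\bpi=(\pi,\varpi):=\bA-(\Tr\bA-N+1)\bI .
\]
We regard $\pi$ as a two-tensor. The Codazzi equation says that
\begin{equation}\label{momentum}
\mathcal E(\nu,\cdot)|_{TM}=\Div\bpi .
\end{equation}
By equation~\eqref{background}, the value $\bpi^0=(\pi^0,\varpi^0)$ at $\bh=0$ has size $\ep^2$. Indeed, apart from terms of that size, $\bA-\bI$ involves only $\nabla^2\log\lambda$ and terms at least quadratic in $d\log\lambda$.

Given a symmetric two-tensor $\sigma$ on $M$, we consider the problem
\begin{equation}\label{bvp}
\mathcal Q(\bh)=0;\qquad \varphi=0,\quad h_{0i}=0,\quad \omega_0=0,\quad \pi-\pi^0=\sigma\quad\text{on }z=1 .
\end{equation}
Let $\mathcal X_a$ be the space of $\bh\in z^\delta\lambda^{-a}C^{3,\alpha}$ with $\varphi=h_{0i}=0$ on $z=1$, and let
\[
\mathcal Y_a:=z^\delta\lambda^{-a}C^{1,\alpha}\times\lambda^{-a}C^{2,\alpha}\times\lambda^{-a}C^{2,\alpha},\qquad \mathcal P(\bh):=\bigl(\mathcal Q(\bh),\omega_0|_{z=1},\pi-\pi^0\bigr).
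\]

\subsection{Solving the gauge-fixed equation}

On $z$-dependent tensors on $M$, define
\[
L_{p,q}:=-(\vartheta-p)(\vartheta-q)-z^2\Delta_{g_\lambda},
\]
where $\Delta_{g_\lambda}$ is the connection Laplacian.

\begin{Lemma}\label{scalar}
Let $p<\delta<q$, $\kappa<q$, $k\in\{2,3\}$ and $0\leq a\leq N+1$. Together with either of the boundary operators $v|_{z=1}\in\lambda^{-a}C^{k,\alpha}$ and $(\vartheta-\kappa)v|_{z=1}\in\lambda^{-a}C^{k-1,\alpha}$, the operator
\[
L_{p,q}\colon z^\delta\lambda^{-a}C^{k,\alpha}\to z^\delta\lambda^{-a}C^{k-2,\alpha}
\]
is an isomorphism. Its inverse is bounded independently of $\upsilon$.
\end{Lemma}

\begin{proof}
Conjugation by $\lambda^a$ changes the operator by at most $C\sup\ep$ in norm, so we may take $a=0$. Choose $\max(\delta,\kappa)<\delta'<q$. For large $C$, the function $\psi:=z^\delta+Cz^{\delta'}$ satisfies $L_{p,q}\psi\geq c_0\psi$ with $c_0>0$, and $(\vartheta-\kappa)\psi>0$ at $z=1$. In terms of $v/\psi$, the interior and Robin operators are therefore
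\[
-\vartheta^2+b(z)\vartheta-z^2\Delta_{g_\lambda}+c_1(z),\qquad \vartheta+c_2,
\]
with bounded coefficients, $c_1\geq c_0$ and $c_2>0$. Note that $\vartheta$ points outward.

This problem is symmetric and positive for a measure $e(z)\,dz\,\mathrm{dvol}_{g_\lambda}$. After subtracting an extension of the Dirichlet data, if any, we solve it variationally on an exhaustion, with zero values on the artificial boundary. By Kato's inequality and the weak maximum principle, $\sup|v/\psi|$ is at most $C$ times the norm of the data. Local Schauder estimates give a limit with the required bound. For uniqueness, take a proper positive function with bounded first and second derivatives for $z^{-2}(dz^2+g_\lambda)$. After adding a constant, it is a supersolution. If the data vanish, then $|v/\psi|$ lies below every positive multiple of it.
\end{proof}

We linearize $\mathcal P$ in the flat model, where $\bar g_0=dz^2+dx^2$, $\lambda$ is constant and $\mu=0$. Put $\beta:=\Div\bh-\frac12d\Tr\bh$ and $\xi:=h(\partial_z,\cdot)$. The variations of $\bR$, $\delta^*dz$ and $|dz|^2$ are
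\[
-\tfrac12\Delta\bh+\delta^*\beta,\qquad \tfrac12\partial_z\bh-\delta^*\xi,\qquad -h_{00}.
\]
Since $z\omega_0=z\beta_0-Nh_{00}$, equation~\eqref{conf1} gives
\[
2\dot{\mathcal E}=L_{0,N}\bh+2z^2\delta^*\beta-2(N-1)z\,\delta^*\xi-2z\omega_0\bI .
\]
Hence
\[
\dot{\mathcal Q}=L_{0,N}\bh+2\Bigl(\operatorname{sym}\bigl(dz\otimes(z^2d(h_{00}/z)-(N-1)\xi)\bigr),0\Bigr).
\]
Its four components are
\begin{equation}\label{triangular}
L_{0,N}\varphi,\qquad L_{2,N}h_{00},\qquad L_{0,N}h_{ij},\qquad L_{1,N-1}h_{0i}+z\partial_ih_{00}.
\end{equation}

On $z=1$, where $h_{0i}=0$, we have $\dot\bA=-\frac12(\vartheta h_{ij}+h_{00}\delta_{ij},\vartheta\varphi+h_{00})$. With $\tau:=\Tr\dot\bA$, this gives $2\omega_0=(\vartheta-N)h_{00}+2\tau$ and
\[
2(d-1)\tau=m(\vartheta\varphi+h_{00})-2\tr\dot\pi .
\]
Use the last equation to eliminate $\tau$. Then prescribing $\omega_0$ and $\dot\pi$ is equivalent to imposing
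\begin{align}
\Bigl(\vartheta-N+\frac m{d-1}\Bigr)h_{00}&=2\omega_0+\frac{2\tr\dot\pi-m\vartheta\varphi}{d-1},\label{robin}\\
\vartheta h_{ij}&=-2\dot\pi_{ij}-(2\tau+h_{00})\delta_{ij}.\label{neumann}
\end{align}
Let $\mathcal L$ be the operator on the collar obtained from this linearization by replacing $\delta_{ij}$ with $g_\lambda$.

\begin{Proposition}\label{gaugefixed}
For $0\leq a\leq N+1$, the operator $\mathcal L\colon\mathcal X_a\to\mathcal Y_a$ has a uniformly bounded inverse. If $1\leq a\leq N$ and $\sigma$ lies in the unit ball of $\lambda^{-a}C^{2,\alpha}$, then problem~\eqref{bvp} has a solution $\bh(\sigma)\in\mathcal X_a$. The map $\sigma\mapsto\bh(\sigma)$ is uniformly bounded and uniformly Lipschitz.
\end{Proposition}

\begin{proof}
We apply Lemma~\ref{scalar} to the components~\eqref{triangular} in the order listed. The boundary conditions are, respectively, the Dirichlet condition, equation~\eqref{robin}, equation~\eqref{neumann} and the Dirichlet condition. At each step the data involve only components already found. The weight $\delta$ is allowed in all four cases. In equation~\eqref{robin} we have $\kappa=N-m/(d-1)<N$, because $m>0$. This inverts $\mathcal L$.

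Write $\mathcal P(\bh)=\mathcal P(0)+\mathcal L\bh+\mathcal N(\bh)$. In adapted coordinates, $\mathcal P$ is a smooth function of the derivatives of $\bh$ and of the background along $z\partial_z$ and $z\partial_x$. By equation~\eqref{background}, its coefficients differ from those of the flat model by terms of size $\ep$. Therefore, in local H\"older norms,
\begin{equation}\label{nonlinear}
\|\mathcal N(\bh_1)-\mathcal N(\bh_2)\|\leq C\bigl(\ep+\|\bh_1\|+\|\bh_2\|\bigr)\|\bh_1-\bh_2\|.
\end{equation}
On a fixed ball of $\mathcal X_a$, $a\geq1$, the first factor is at most $C\ep$. Hence
\[
\bh\mapsto\mathcal L^{-1}\bigl((0,0,\sigma)-\mathcal P(0)-\mathcal N(\bh)\bigr)
\]
is a contraction of such a ball. Its fixed point has the stated properties.
\end{proof}

A single condition on the boundary now removes the gauge term.

\begin{Proposition}\label{gauge}
If $\bh(\sigma)$ satisfies $\Div\bpi=0$, then $\omega=0$ and $\mathcal E=0$.
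\end{Proposition}

\begin{proof}
We have $\mathcal E=z^2\bS$, where $\bS:=\delta^*\omega-z^{-1}\omega_0\bI$. By the Bianchi identity, the right-hand side of equation~\eqref{conf2} vanishes. In the flat model it equals
\[
\tfrac12\bigl(z^2\Delta\omega-(N-1)\vartheta\omega+(N-1)\omega_0\,dz\bigr).
\]
By equation~\eqref{momentum}, we also have $S(\nu,\cdot)|_{TM}=0$ on $z=1$. In the flat model this reads $\partial_z\omega_i+\partial_i\omega_0=0$. Consequently $\zeta:=z\omega\in z^\delta C^{2,\alpha}$ satisfies $\zeta_0|_{z=1}=0$, and it solves a linear homogeneous problem which differs by at most $C\sup\ep$ in norm from
\[
L_{2,N}\zeta_0=0,\qquad L_{1,N+1}\zeta_i=0,\qquad (\vartheta-1)\zeta_i|_{z=1}=0 .
\]
Lemma~\ref{scalar} implies that $\zeta=0$.
\end{proof}

\subsection{Solving $\Div\bpi=0$}

\begin{Proposition}\label{constraint}
There are $a$ and $\sigma$ as in Proposition~\ref{gaugefixed} for which $\Div\bpi=0$.
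\end{Proposition}

\begin{proof}
Suppose first that $M$ is closed. Take $a=1$ and $\sigma=-\pi^0$. On the boundary, $\pi=0$ and $f_+=\lambda$ is constant. Hence $\Div\bpi=-m\varpi\,d\log\lambda=0$.

Suppose next that $M$ is noncompact. Take $a=N-\frac14$, and restrict to those $\sigma$ in the unit ball of $\lambda^{-a}C^{2,\alpha}$ which are trace-free for $g$. The divergence of $(\sigma,0)$ with respect to $(g_\lambda,\lambda)$ is then $\lambda^{-N}\dv_g(\lambda^{N-2}\sigma)$. Define $\mathcal B$ by
\[
\Div\bpi=\lambda^{-N}\dv_g(\lambda^{N-2}\sigma)+\mathcal B(\sigma).
\]
We claim that $\mathcal B$ is uniformly bounded and Lipschitz with values in $\ep^2\lambda^{-a}C^{1,\alpha}$.

By equation~\eqref{nonlinear}, $\mathcal L\bh-(0,0,\sigma)$ is bounded in $\mathcal Y_{a+9/10}$. The equations for $\varphi$ and $h_{00}$ involve $\sigma$ only through its trace, which vanishes. Lemma~\ref{scalar} therefore shows that $\varphi$ and $h_{00}$ have size $\ep\lambda^{-a}$. The flat linearization of $\varpi$ is $-\frac12(\vartheta\varphi+h_{00})-\tau$, so $\varpi-\varpi^0$ also has size $\ep\lambda^{-a}$.

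The structure induced on the boundary is $(g_\lambda+h_{ij},\lambda)$, up to a fixed tensor of size $\ep^2$. Thus $\mathcal B(\sigma)$ is the sum of
\begin{enumerate}[label=$(\roman*)$]
\item the value of $\Div\bpi$ at $\bh=0$, which has size $\lambda^{-N-2}$ by equation~\eqref{momentum};
\item a first-order operator with coefficients of size $\ep^2$, applied to $\sigma$;
\item the change in the divergence of $(\pi^0+\sigma,0)$ caused by $h_{ij}$, where $\pi^0+\sigma$ has size $\ep^2$ and $h_{ij}$ has size $\lambda^{-a}$; and
\item the term $-m(\varpi-\varpi^0)\,d\log\lambda$.
\end{enumerate}
Each has size $\ep^2\lambda^{-a}$. In the difference $\mathcal B(\sigma_1)-\mathcal B(\sigma_2)$, the term $(i)$ cancels, as does $\mathcal P(0)$ in the equation for $\bh(\sigma_1)-\bh(\sigma_2)$. By equation~\eqref{nonlinear} and Proposition~\ref{gaugefixed}, the remaining bounds acquire the factor $\|\sigma_1-\sigma_2\|$. This proves the claim.

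Apply Lemma~\ref{divergence} to $g$ with $b=1$, and write $\mathcal R\beta:=w^2\mathcal DX$. This operator does not depend on $\upsilon$. It suffices to find a fixed point of
\begin{equation}\label{fixed}
\sigma\mapsto-\lambda^{2-N}\mathcal R\bigl(\lambda^N\mathcal B(\sigma)\bigr).
\end{equation}
Let $\eta$ be a one-form of size $\ep^2\lambda^{-a}$ in $C^{1,\alpha}$. In the original coordinates on $U_j$, the components of $\beta:=\lambda^N\eta$ are bounded by $C_j\lambda^{N+1-a}\ep^2=C_j\lambda^{-11/20}$. So are their $C^{1,\alpha}$ norms as functions of the adapted coordinates. In particular $|\beta|_g\leq1$, and hence $\|X\|_{C^1(U_j)}\leq C_j$.

Apply the interior Schauder estimate, in adapted coordinates, to the original components of $\lambda(x_0)(X-X(x_0))$. It shows that the original components of $\mathcal R\beta$ have $C^{2,\alpha}$ norm at most $C_j$ as functions of the adapted coordinates. Passing to adapted components multiplies a two-tensor by at most $C_j\lambda^{-2}$. Hence the local norms of $\lambda^{2-N}\mathcal R\beta$ are at most $C_j\lambda^{-N}\leq\lambda^{-1/5}\lambda^{-a}$. Since $\mathcal R$ is linear and $\sup\lambda^{-1/5}$ is small, the map~\eqref{fixed} is a contraction of the unit ball.
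\end{proof}

\subsection{Regularity at conformal infinity}

So far we control only derivatives along $z\partial_z$ and $z\partial_x$. We obtain derivatives along $\partial_x$ by the parameter trick (cf.\ \cite{Angenent}).

\begin{Lemma}\label{conormal}
The solution of Proposition~\ref{gaugefixed} satisfies $\bh=O(z^\delta)$.
\end{Lemma}

\begin{proof}
By elliptic regularity, $\bh$ is smooth for $0<z<1$. Let $\Phi_b$, $b\in\mathbb R^d$, be a smooth family of diffeomorphisms of $M$ with $\Phi_0=\mathrm{id}$. Choose it to equal translation by $b$ near a given point, and the identity outside a compact set. Extend it so that it preserves $z$. Let $\mathcal Q_b$ be formed from the background $\Phi_b^*(\bar g_0,\bar f_0)$. On $0<z\leq\frac12$, consider
\[
(b,\bh')\mapsto\bigl(\mathcal Q_b(\bh'),(\bh'-\Phi_b^*\bh)|_{z=1/2}\bigr).
\]
All derivatives $\vartheta^j\partial_x^\beta$ of the background are locally bounded, and its error is $O(z^\infty)$. So this map is smooth from a neighborhood of the origin in $\mathbb R^d\times z^\delta C^{3,\alpha}$ to $z^\delta C^{1,\alpha}\times C^{3,\alpha}$.

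By Lemma~\ref{scalar}, whose proof applies equally on $z\leq\frac12$, the system~\eqref{triangular} with Dirichlet conditions is invertible. By equation~\eqref{nonlinear}, for small $b$ our map is injective in $\bh'$, with invertible differential, on a ball of uniform radius. This ball contains $\Phi_b^*\bh$, which has norm at most $C\sup\ep$ and is mapped to zero. The implicit function theorem shows that $b\mapsto\Phi_b^*\bh$ is smooth with values in $z^\delta C^{3,\alpha}$. This bounds $\vartheta^j\partial_x^\beta\bh$ for $j\leq3$. For larger $j$, solve the equation for $\vartheta^2\bh$ and differentiate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(i)$ and of the existence in Theorem~\ref{poincare}]
Use the representative with $f=1$. Proposition~\ref{formal} and Lemma~\ref{datum} give a formal solution on each side. Propositions~\ref{gaugefixed}, \ref{gauge} and~\ref{constraint} give a solution $(g_+,f_+)$ of equation~\eqref{einstein}. By Lemmas~\ref{conormal} and~\ref{normalform}, it can be put in the form~\eqref{pm} with $u-u^0=O(|\rho|^{\delta/2})$. This is the required weighted Poincar\'e space, and it defines $u$ for $\rho\leq0$. Proposition~\ref{exterior} defines $u$ for $\rho\geq0$. Since $\delta/2>1$, the two pieces and their $x$-derivatives match to first order at $\rho=0$.
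\end{proof}

\section{Smooth exact weighted ambient spaces}\label{sec:sharp}

We conclude by proving Theorem~\ref{sharp}. The first subsection shows that condition $(iii)$ is sufficient, and the other two show that it is necessary.

\subsection{Convergence}

The first lemma is an instance of the theory of Fuchsian equations (cf.\ \cite{BG}). We include a proof by majorants.

\begin{Lemma}\label{convergence}
A formal solution which is a power series in $\rho$ with real-analytic coefficients converges near $\rho=0$.
\end{Lemma}

\begin{proof}
Write $u=(g,f)+\rho v$ and $v=\sum v_n\rho^n$. In local coordinates, $\bE=0$ takes the form
\[
\theta^2v=B_0(x)(v-v_0)+B_1(x)\theta v+\Psi(x,\rho,v-v_0,\theta v,\rho\partial_xv,\rho\partial_x^2v).
\]
Here $\Psi$ is analytic. Its expansion in the arguments other than $x$ has no constant term and no term linear in $(v-v_0,\theta v)$ alone. On a small complex polydisc, $\|(n^2-nB_1-B_0)^{-1}\|\leq2n^{-2}$ for $n>n_0$, and $v_0,\dots,v_{n_0}$ are bounded and holomorphic. Then all $v_n$ are holomorphic there.

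Let $e(x)\leq1$ be the distance to the boundary of the polydisc, and set $\|v\|_p:=\sup e^p|v|$. These Nagumo norms satisfy $\|vv'\|_{p+q}\leq\|v\|_p\|v'\|_q$ and $\|\partial v\|_{p+1}\leq C(p+1)\|v\|_p$. Put $Y(\rho):=\sum_{n\geq1}n^2\|v_n\|_{2n}\rho^n$. Measure the coefficient of $\rho^n$ in the norm $\|\cdot\|_{2n}$. Then $v-v_0$ and $\theta v$ are majorized by $Y$, while $\rho\partial_xv$ and $\rho\partial_x^2v$ are majorized by $C\rho(1+Y)$.

Hence $Y$ is majorized by $\Theta(\rho,Y)$, where $\Theta$ is a convergent series with nonnegative coefficients and $\Theta(0,0)=\partial_Y\Theta(0,0)=0$. By induction on $n$, the series $Y$ is majorized by the analytic solution of $Y^*=\Theta(\rho,Y^*)$ with $Y^*(0)=0$.
\end{proof}

\begin{Lemma}\label{flat}
If $N\in2\N$ and $\mathcal O=0$, then $f^{-2}g$ is real analytic in harmonic coordinates.
\end{Lemma}

\begin{proof}
Since $\mathcal O$ is conformally invariant~\cite{CK}, we may take $f=1$. Here $m\in\N$, and $\bO$ is a nonzero multiple of the obstruction tensor of $M\times F^m(\mu)$. Up to a constant and terms with fewer derivatives, that tensor is $\Delta^{\gamma-1}(\Delta P-\nabla^2J)$, where $P$ is the Schouten tensor of the product and $J=\tr P$ \cite[Chapter~3]{FG}. Its fiber components express $\Delta^\gamma J$ in terms of fewer than $N$ derivatives of $g$. Applying $\Delta$ to its $M$-components then expresses $\Delta^{\gamma+1}\Ric$ in terms of fewer than $N+2$ derivatives of $g$. In harmonic coordinates this is an analytic elliptic system with principal part $(g^{kl}\partial_k\partial_l)^{\gamma+2}g_{ij}$. Its smooth solutions are analytic~\cite{Morrey}.
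\end{proof}

\subsection{An energy estimate across the cone}

Let $(\cg,\cf)$ be a smooth exact weighted ambient space. We estimate all covariant derivatives of its curvature, in the spirit of~\cite{Bando}, using powers of a single cutoff as in~\cite{Kato}. Each derivative lowers the homogeneity by one, and this produces a large damping term.

Set $y:=-\rho$, and choose coordinates on $M$ with $g_{ij}(0)=\delta_{ij}$. For small $R>0$, define
\[
L:=\partial_ig_\rho^{ij}\partial_j+2\partial_yy\partial_y,\qquad
\chi:=\begin{cases}R^2-|x|^2-y,&y\geq0,\\ R^2-|x|^2-\sqrt{-y},&y\leq0.\end{cases}
\]
Integrals and $L^2$ norms are taken over $\Omega:=\{\chi>0\}$.

\begin{Lemma}\label{energy}
Given $C_0$, there are $R$, $k_0$ and $C$ with the following property. Let $k\geq k_0$ and $k/2\leq n\leq k$. If $v$ is smooth on $\overline\Omega$, with values in any Euclidean space, and
\begin{equation}\label{inequality}
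|Lv+2kv_y|\leq C_0\bigl((1+k|y|)|v_y|+k|v_x|\bigr)+\Phi
\end{equation}
with $\Phi\geq0$, then $\|\chi^{2n+2}\partial v\|\leq C\|\chi^{2n}(k|v|+k^{-1}\Phi)\|$.
\end{Lemma}

\begin{proof}
Put $p:=4n+4$, so that $2k\leq p\leq5k$. Set
\[
J^i:=g_\rho^{ij}\langle v_j,v_y\rangle,\qquad J^y:=y|v_y|^2-\tfrac12g_\rho^{ij}\langle v_i,v_j\rangle .
\]
Then $|\langle Lv,v_y\rangle-\dv J|\leq C|\partial v|^2$. Pair $Lv+2kv_y$ with $\chi^pv_y$ and integrate by parts, noting that $\chi\in W^{1,1}$. For small $R$ and large $k$ we obtain
\[
k\int\chi^p|v_y|^2-p\int\chi^{p-1}J\cdot d\chi\leq C_1\int\chi^p\bigl(k|v_x|^2+k^{-1}\Phi^2\bigr),
\]
with $C_1$ independent of $R$.

Where $y<0$, put $\tau:=\sqrt{-y}\leq R^2$. If $R$ is small, then
\[
-J\cdot d\chi=\frac\tau2|v_y|^2+\frac1{4\tau}g_\rho^{ij}\langle v_i,v_j\rangle+2x_iJ^i\geq\frac{|v_x|^2}{8\tau}\geq(C_1+1)|v_x|^2 .
\]
Fix such an $R$. Where $y>0$, put $Q:=|v_x|^2+y|v_y|^2$. There $|J\cdot d\chi|\leq C(Q+|v_x||v_y|)$, and so $p\chi^{p-1}|J\cdot d\chi|\leq\frac k2\chi^p|v_y|^2+Ck\chi^{p-2}Q$. It follows that
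\begin{equation}\label{first}
\int\chi^p|\partial v|^2\leq C\int_{y>0}\chi^{p-2}Q+Ck^{-2}\int\chi^p\Phi^2 .
\end{equation}

Next, pair $Lv$ with $\chi^{p-2}v$ and integrate over $y>0$. There is no boundary term at $y=0$. Since $|Lv|\leq Ck|\partial v|+\Phi$, we get
\[
\int_{y>0}\chi^{p-2}Q\leq C\int_{y>0}\Bigl(\chi^{p-2}(k|\partial v|+\Phi)+k\chi^{p-3}Q^{1/2}\Bigr)|v| .
\]
Hence, for every $\eta>0$,
\[
\int_{y>0}\chi^{p-2}Q\leq\eta\int\chi^p|\partial v|^2+C_\eta\int\chi^{p-4}\bigl(k^2|v|^2+k^{-2}\Phi^2\bigr).
\]
Insert this into equation~\eqref{first} and take $\eta$ small.
\end{proof}

\subsection{Analyticity}

Let $T:=t\partial_t$. Metrics of the form~\eqref{normal} satisfy $\nabla T=\mathrm{Id}$. In this subsection, $\nabla$, $\Delta$ and the curvature are those of $\cg$.

\begin{Proposition}\label{analytic}
If an exact weighted ambient space is smooth, then $\cg$, $\cf$ and $T$ are real analytic in geodesic normal coordinates about any point of the cone.
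\end{Proposition}

\begin{proof}
Put $\psi:=d\log\cf$ and $W:=(\Rm,\psi)$. Equation~\eqref{exact} gives $\Ric=m(\nabla\psi+\psi\otimes\psi)$. The contracted Bianchi identity and the Ricci identity then give $\dv\Rm=\psi*\Rm$. Hence the second Bianchi identity yields $\Delta\Rm=\Rm*\Rm+\nabla(\psi*\Rm)$. Also $\Delta\psi=m^{-1}\dv\Ric-\dv(\psi\otimes\psi)$. Therefore
\[
\Delta W=W*W+\nabla(W*W).
\]

Choose a local pseudo-orthonormal frame with $[T,e_A]=-e_A$. It is parallel along $T$. Let $S_k$ be the array of components of $\nabla^kW$, with the Euclidean norm. Its entries are homogeneous of degree $-k-2$ or $-k-1$. The commutator $[\Delta,\nabla]\nabla^iW$ is a sum of at most $C(i+1)$ contractions of $\Rm\otimes\nabla^{i+1}W$ and $\nabla\Rm\otimes\nabla^iW$. The Leibniz rule therefore gives $|\Delta\nabla^kW|\leq C|S_{k+1}|+\Phi_k$ for $k\geq1$, where
\[
\Phi_k:=Ck^2|S_k|+Ck^2\sum_{j=0}^k\binom kj|S_j||S_{k-j}|+C\sum_{j=1}^k\binom{k+1}j|S_j||S_{k+1-j}| .
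\]

We work on $t=1$. For a function $v(x,y)$, the quantity $\Delta(t^{-\ell}v)$ differs from $Lv+2\ell v_y$ by at most $C(|\partial v|+\ell|v|)$. The connection matrices acting on $S_k$, and their derivatives of any fixed order, are bounded by $C(k+1)$. In the direction $\nabla\rho=T-2\rho\partial_\rho$, the connection matrix is bounded by $Ck|y|$. Thus $|S_{k+1}|\leq C(|\partial S_k|+k|S_k|)$, and $v=S_k$ satisfies equation~\eqref{inequality} with $\Phi=\Phi_k$ and with $C_0$ independent of $k$.

Fix an integer $s>(d+1)/2$. Put $K:=4s+2$ and $[j]:=\max(j-K,0)$, and take $k_0\geq2K$. We claim that there are $A_0,A\geq1$ such that
\begin{equation}\label{induction}
\|\chi^{2[j]}S_j\|\leq A_0M_j\quad\text{for all }j,\qquad M_j:=A^{[j]}\frac{j!}{(j+1)^K}.
\end{equation}
Choose $A_0$ so that this holds for $j\leq K$. For large $A$, it holds for $j\leq k_0$. Assume that it holds for $j\leq k$, where $k\geq k_0$. The constants below do not depend on $A$ or $k$.

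Let $s<j\leq(k+1)/2$. Since $\chi$ is $\frac12$-H\"older, its powers of exponent at most $2j$ vary by a bounded factor on a ball of radius $C^{-1}\chi^2(j+1)^{-2}$. Moreover, $|\partial^iS_j|\leq C(j+1)^s\sum_{l\leq s}|S_{j+l}|$ for $i\leq s$. The Sobolev inequality on such a ball gives
\[
\chi^{2s+2[j+s]}|S_j|\leq C(j+1)^{3s}\max_{l\leq s}M_{j+l}\leq CA^{[j+s]}\frac{j!}{(j+1)^2}.
\]
Put $j':=\max(j-1,0)$, so that $s+[j+s]\leq j'$. Then
\[
\chi^{2j'}|S_j|\leq CA^{j'}\frac{j!}{(j+1)^2}.
\]
This also holds for $j\leq s$, by smoothness.

Each product in $\Phi_k$ can be written as $\binom lj|S_j||S_{l-j}|$ with $j\leq l/2$, where either $l=k$, or $l=k+1$ and $j\geq1$. In both cases $j'+[l-j]\leq[k]$. Hence
\[
\binom lj\bigl\|\chi^{2[k]}|S_j||S_{l-j}|\bigr\|\leq\frac{CA^{[k]}\,l!}{(j+1)^2(k+1)^K}.
\]
Summing gives $\|\chi^{2[k]}\Phi_k\|\leq Ck^2M_k$. Lemma~\ref{energy} with $n=[k]$ now yields
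\[
\|\chi^{2[k+1]}S_{k+1}\|\leq CkM_k\leq CA^{-1}M_{k+1}.
\]
For large $A$, this proves equation~\eqref{induction}.

The pointwise bound above and homogeneity show that $|S_k|\leq C^{k+1}k!$ near the given point of the cone. By Taylor's theorem along radial geodesics, the components of $W$ in a radially parallel frame are analytic in normal coordinates. The Jacobi equation then shows that this frame and $\cg$ are analytic. Integrating $\nabla T=\mathrm{Id}$ and $d\log\cf=\psi$ along radial geodesics shows the same for $T$ and $\cf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Clearly $(ii)$ implies $(i)$.

Assume $(iii)$, and take $f=1$. Then $g$ is analytic; for $N\in2\N$ this is Lemma~\ref{flat}. Take $\bn=0$ if $N\notin2\N$, and an analytic datum from Lemma~\ref{datum} otherwise. By Proposition~\ref{formal}, the formal solution is a power series with analytic coefficients. By Lemma~\ref{convergence} it converges, and its sum proves $(ii)$.

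Assume $(i)$. Proposition~\ref{expansion} gives a Neumann datum on each side of the cone. If $N\notin2\N$, then equation~\eqref{critical} and the assumed regularity force both data to vanish. If $N\in2\N$, they force $\bO$ to vanish and the two data to agree. In either case the two expansions are the same power series, so $u$ is smooth. By Proposition~\ref{analytic},
\[
\Sigma:=\{\cg(T,T)=0,\ \cf=1\}
\]
is an analytic submanifold with an analytic induced metric. It is isometric to $(M,f^{-2}g)$. This proves $(iii)$.

Finally, suppose also that $f=1$. Along $\Sigma$, the vector $\partial_\rho$ is the unique null normal with $\cg(\partial_\rho,T)=1$, so it is analytic. Since the $\rho$-lines are geodesics, $u$ is analytic in $(x,\rho)$ near $\rho=0$. Its germ is therefore determined by its Taylor series, which is unique if $N\notin2\N$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{poincare}]
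An analytic exact weighted ambient space gives an even structure by equation~\eqref{pm}. Conversely, a smooth even family $(g_r,f_r)$ is a smooth function of $\rho=-r^2/2\leq0$, and its Taylor series is a formal solution. Proposition~\ref{exterior} extends it to a smooth exact weighted ambient space, so Theorem~\ref{sharp}$(i)$ holds.
\end{proof}

\end{document}
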